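# Domination in Multiple-Interval Graphs: W[1]-Membership by Counting

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jiang and Zhang proved that $k$-DOMINATING SET and its connected, independent, and clique variants belong to W[1] in multiple-interval graphs and in their complements. We give a simpler proof: a single direct reduction to $k$-CLIQUE that uses no Turing machine and never looks at the intervals. The reduction counts undominated vertices, and its correctness rests on two short lemmas. The same argument places $k$-HITTING SET in W[1] for set systems of bounded VC-dimension, whose W[2]-hardness was left open by Bringmann et al.

## 1 Introduction

We begin with the terminology. A *$t$-interval* is a union of $t$ disjoint intervals of the real line. A graph is a *$t$-interval graph* if its vertices can be represented by $t$-intervals so that two distinct vertices are adjacent exactly when their $t$-intervals intersect. Its complement is a *co-$t$-interval graph*. The *closed neighborhood* $N[v]$ consists of $v$ and its neighbors, and a set $D$ of vertices is *dominating* if it meets every closed neighborhood. The problem $k$-DOMINATING SET asks for a dominating set of at most $k$ vertices. Three variants require in addition that the set be connected, independent, or a clique. The parameter is always $k$.

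In general graphs $k$-DOMINATING SET is W[2]-complete. Fellows et al. [5] proved it W[1]-hard in $t$-interval graphs for $t\ge2$, and asked whether it is still W[2]-complete there. Jiang and Zhang [6] answered with the following theorem, which is the result that we reprove. Their hardness results are independent of it and are not treated here.

**Theorem 1** (Jiang and Zhang [6, Theorem 6])**.** *Fix $t\ge2$. Both in $t$-interval graphs and in co-$t$-interval graphs, each of the problems* $k$-DOMINATING SET, $k$-CONNECTED DOMINATING SET, $k$-INDEPENDENT DOMINATING SET, *and* $k$-DOMINATING CLIQUE *belongs to W[1].*

The earlier proofs are geometric. Like Marx [8] for rectangles, Jiang and Zhang reduce to SHORT TURING MACHINE COMPUTATION. They make all endpoints distinct and build two machines, one for the graphs and one for the complements. Each machine guesses a solution, enumerates its own kind of ranges defined by the guessed endpoints, and tests the ranges for emptiness in a precomputed table. De Berg, Kisfaludi-Bak, and Woeginger [1] extended the membership of $k$-DOMINATING SET to intersection graphs of semi-algebraic sets of constant description complexity. They decompose an arrangement into cells, add up precomputed counts for the cells, and invoke a machine characterization of W[1].

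Our proof also uses precomputed counts, but it has no ranges or cells to enumerate and no machine to program. The intervals serve only to show that, for some constant $r$, any $r$ vertices miss some adjacency pattern (Lemma 1). A missing pattern is a count known to be zero. These zeros force the number of vertices left undominated by $k$ chosen vertices to be determined by counts that involve only $r$ of them at a time (Lemma 2). The only outside fact we need is that $k$-CLIQUE is in W[1] [3].

Lemma 1 is a standard counting bound on VC-dimension. The idea behind Lemma 2, that a missing pattern expresses higher-order terms by lower-order ones, comes from Smolensky's proof of the Sauer–Shelah lemma [9]. Kahn, Linial, and Samorodnitsky [7] studied the related question of recovering the size of a union from the sizes of intersections of few sets. The passage from constraints to cliques is the usual consistency graph, as in [4]. Our contribution is to use these ideas for membership in W[1].

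The proof gives more at no extra cost. The *VC-dimension* of a set family $\mathcal S$ is the largest size of a set $A$ such that every subset of $A$ has the form $A\cap S$ with $S\in\mathcal S$. The problem $k$-HITTING SET asks for a set of at most $k$ elements that meets every member of $\mathcal S$. Bringmann et al. [2] proved it W[1]-hard for VC-dimension 2, and asked whether it is W[2]-hard for bounded VC-dimension. The answer is no unless W[1] = W[2]:

**Theorem 2.** *Fix $d\ge1$. Then* $k$-HITTING SET *belongs to W[1] for families of VC-dimension at most $d$. So do the four problems of Theorem 1 in graphs whose closed neighborhoods form such a family.*

## 2 Dominating Set

This section proves Theorem 1 for $k$-DOMINATING SET by an FPT reduction to $k$-CLIQUE. Let $G=(V,E)$ be a $t$-interval graph or a co-$t$-interval graph with $n\ge1$ vertices, and let $k\ge1$.

Consider a sequence $x=(x_1,\dots,x_k)$ of vertices, with repetitions allowed, and a word $w\in\{0,1,*\}^k$. A vertex $v$ *matches* $w$ if $x_i\in N[v]$ whenever $w_i=1$, and $x_i\notin N[v]$ whenever $w_i=0$. Let $c_w(x)$ be the number of vertices that match $w$. This number depends only on those $x_i$ with $i$ in the *support* $\{i\mid w_i\ne *\}$ of $w$. The set $\{x_1,\dots,x_k\}$ is dominating if and only if $c_{0\cdots0}(x)=0$.

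**Lemma 1.** *There is an integer $r\ge2$, depending only on $t$, such that for every sequence $x_1,\dots,x_r$ of vertices, some word in $\{0,1\}^r$ is matched by no vertex.*

*Proof.* The $t$-intervals of $x_1,\dots,x_r$ have at most $2tr$ endpoints. These points and the open gaps around them partition the line into at most $4tr+1$ pieces, and each $x_i$ is a union of pieces. A vertex $v\notin\{x_1,\dots,x_r\}$ matches exactly one word in $\{0,1\}^r$. Whether adjacency means intersection or disjointness, this word is determined by the first and last piece met by each of the $t$ intervals of $v$. Hence at most $(4tr+1)^{2t}+r$ words are matched, which is less than $2^r$ for large $r$. □

Fix such an $r$, and call a word *small* if its support has at most $r$ positions.

**Lemma 2.** *Let $x\in V^k$. Suppose that nonnegative numbers $y_w$, $w\in\{0,1,*\}^k$, satisfy*

$$y_{a*b}=y_{a0b}+y_{a1b}\tag{1}$$

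*for all words $a,b$ over $\{0,1,*\}$ of total length $k-1$. If $y_w=c_w(x)$ for all small words $w$, then $y_w=c_w(x)$ for all words $w$.*

*Proof.* The counts $c_w=c_w(x)$ are also nonnegative and satisfy (1). We use induction on the size of the support. Let $P$ be a set of more than $r$ positions, and assume that $y$ and $c$ agree on all words with smaller support.

First, they agree on one word with support $P$. Indeed, Lemma 1, applied to any $r$ positions of $P$, gives a small word $z$ supported in $P$ with $y_z=c_z=0$. Replace the stars of $z$ that lie in $P$ by zeros, one at a time. By (1) and nonnegativity, both values remain $0$.

Second, if $a0b$ and $a1b$ have support $P$, then

$$y_{a0b}+y_{a1b}=y_{a*b}=c_{a*b}=c_{a0b}+c_{a1b},$$

so agreement on either of the two words implies agreement on the other. Flipping one digit at a time, we reach every word with support $P$. □

We now write the hypotheses of Lemma 2 as a system of constraints.

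*Selection*: There is a variable $x_i$ with values in $V$ for each $i$, $1\le i\le k$, and a variable $y_w$ with values in $\{0,\dots,n\}$ for each $w\in\{0,1,*\}^k$.

*Validation*: The constraints are

1. the equations (1);
2. $y_w=c_w(x)$ for each small word $w$, a constraint on $y_w$ and the $x_i$ with $i$ in the support of $w$;
3. $y_{0\cdots0}=0$.

There are $k'\le k3^{k-1}+3^k+1$ constraints, each on at most $r+1$ variables. Let $H$ be the graph with one vertex for each pair consisting of a constraint and an assignment to its variables that satisfies it. Two vertices of $H$ are adjacent if they belong to different constraints and agree on all shared variables.

**Lemma 3.** *$G$ has a dominating set of at most $k$ vertices if and only if $H$ has a clique of $k'$ vertices.*

*Proof.* A $k'$-clique consists of pairwise consistent satisfying assignments, one for each constraint. So it exists exactly when the system has a solution.

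For the direct implication, list the dominating set as $x_1,\dots,x_k$, repeating vertices if necessary. Setting $y_w=c_w(x)$ for all $w$ gives a solution.

For the reverse implication, take any solution. By Lemma 2, $c_{0\cdots0}(x)=y_{0\cdots0}=0$, so $\{x_1,\dots,x_k\}$ is dominating. □

Each variable has at most $n+k$ values. The vertices of $H$ are therefore found by trying at most $k'(n+k)^{r+1}$ assignments, each of which is checked in polynomial time from $G$. Since $r$ is a constant, this is an FPT reduction.

## 3 Connected, Independent, and Clique Variants

This section finishes the proof of Theorem 1. Write $D=\{x_1,\dots,x_k\}$. For each variant we add the following to the system of Section 2.

*Independent set*: For all $j<i$, require that $x_i$ and $x_j$ be equal or nonadjacent.

*Clique*: For all $j<i$, require that $x_i\in N[x_j]$.

*Connected set*: For each $i\ge2$, add a variable $p_i$ with values in $\{1,\dots,i-1\}$. For all $j<i$, require that $p_i=j$ imply $x_i\in N[x_j]$. These constraints force $D$ to be connected. Conversely, the vertices of a connected set can be listed so that each one after the first has an earlier neighbor, and the list can be padded to length $k$ by repetitions.

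If a solution of size exactly $k$ is wanted, in any of the four problems, we also require $x_i\ne x_j$ for all $j<i$.

In every case we have added $O(k^2)$ constraints, each on at most $3\le r+1$ variables. With $k'$ again denoting the number of constraints, the proof of Lemma 3 and the time bound apply unchanged. Theorem 1 follows. □

## 4 Hitting Set

This section proves Theorem 2. Put $r=d+1$. For a family $\mathcal S$ of VC-dimension at most $d$, let the $x_i$ range over the ground set, and define matching for the members $S\in\mathcal S$, with $S$ in place of $N[v]$.

The conclusion of Lemma 1 holds. For distinct $x_1,\dots,x_r$ it is the bound on the VC-dimension, and if $x_i=x_j$ for some $i\ne j$, then no member matches a word in $\{0,1\}^r$ with $w_i\ne w_j$.

Sections 2 and 3 use nothing about $G$ beyond this conclusion, which proves the claim for graphs. For $k$-HITTING SET, $c_{0\cdots0}(x)$ is the number of members missed by $\{x_1,\dots,x_k\}$. The reduction of Section 2 thus applies as written, with $n$ the total number of elements and members. □

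## 5 Concluding Remarks

Unlike the reductions of [6], ours does not need an interval representation as part of the input. Its quantitative bounds are weaker. The exponent of $n$ is $O(t\log t)$ instead of $O(t)$, and the new parameter is exponential in $k$. Neither affects membership in W[1].

In both proofs the exponent of $n$ grows with $t$. Does $k$-DOMINATING SET in $t$-interval graphs remain in W[1] when $t$ is a second parameter?
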